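\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\hef}{$^4$He}
\newcommand{\br}{\mathbf r}
\newcommand{\ex}{\mathbf e_x}
\newcommand{\cH}{\mathcal H}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Absence of superfluidity in vacancy-free $^4$He crystals adsorbed on graphite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an upper bound on the ground-state superfluid fraction of an adsorbed Bose film, in continuous space and with all atoms mobile. The bound involves one equal-time quantity, the structure factor $S_\varphi(q)$ of the density with lattice displacements subtracted. If $S_\varphi=O(q^2)$, which expresses the absence of unbound vacancies and interstitials, the superfluid fraction vanishes as a power of the system size. No excitation gap is needed, so the result covers both commensurate and incommensurate crystals. For potentials of finite range, a supersolid must have $S_\varphi\gtrsim q^{1+\epsilon}$ for every $\epsilon>0$. For a 7/12 second layer locked to a mobile first layer on a flat substrate, the usual ground-state estimator tends to 7/19, entirely because of rigid sliding.
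\end{abstract}
\maketitle

\section{Introduction}
Whether a helium film can be crystalline and superfluid at once has been debated since the torsional oscillator measurements of Crowell and Reppy on the second layer of \hef\ on graphite.\cite{Crowell} Later experiments were interpreted in terms of coexisting superfluid and density-wave order.\cite{Nyeki,Choi} Usami and Fukuyama recently found a superfluid response in a phase between the liquid and the solid, but none in the solid itself.\cite{Usami}

Corboz, Boninsegni, Pollet and Troyer\cite{Corboz} simulated up to 600 atoms at temperatures down to 0.2~K. They found a commensurate 7/12 second layer only when the first layer was held fixed, and no superfluidity in any crystalline phase. The stability of the 7/12 solid remains disputed.\cite{Ahn,Moroni} So does its superfluid response. Ground-state simulations give a superfluid fraction of $0.3\pm0.1$ for this solid,\cite{GB} and a small nonzero value for the registered first layer.\cite{GCB} Simulations at finite temperature cannot exclude a transition at lower temperature.

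The general reason to expect an insulator is due to Prokof'ev and Svistunov.\cite{PS} They argued that a crystal, pinned by an arbitrarily weak potential, can be superfluid only if it contains zero-point vacancies or interstitials. Their argument is a physical one, based on coarse-graining of world lines. The rigorous results closest to it leave the question open. Leggett's bound from the density profile\cite{Leggett} is strictly positive for a smooth, nonvanishing profile. Tasaki and Watanabe\cite{TW} showed that a charge gap excludes condensation, but did not bound the superfluid density. Watanabe\cite{Watanabe} proved insensitivity to twisted boundary conditions for gapped lattice models, whereas an incommensurate crystal has gapless phonons.

In this paper we prove a quantitative form of the Prokof'ev--Svistunov statement for the continuum Hamiltonian of an adsorbed film. For a bounded smooth function $\varphi(\br)$, let
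\begin{equation}
S_\varphi(q)=\frac1N\Var\sum_{j=1}^N e^{iqx_j}\big[1-iq\,\varphi(\br_j)\big],
\label{S}
\end{equation}
where $\Var X=\langle|X|^2\rangle-|\langle X\rangle|^2$ in the ground state. To first order in $q$, the sum is the density of the shifted positions $x_j-\varphi(\br_j)$. In a crystal, $\varphi$ is chosen to move atoms back toward their sites, which removes the contribution of phonons (Sec.~\ref{sec:first}). A vacancy--interstitial pair of size $d$ then changes the sum by $O(qd)$, and an unbound defect changes it by $O(1)$. We call a crystal \emph{vacancy-free} if $S_\varphi=O(q^2)$ at $q=2\pi/L$ for some $\varphi$, where $L$ is the side of the cell.

Our main result holds for every $\epsilon>0$ and every allowed wave number $0<q\le1$, in units where the atomic spacing is of order one. For a pair potential of finite range, the superfluid fraction $f$ obeys
\begin{equation}
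f\le C_\epsilon L^\epsilon\Big[\big(S_\varphi(q)/q\big)^{2/3}+q^2\Big].
\label{mainA}
\end{equation}
If the $r^{-6}$ van der Waals tail is retained, then
\begin{equation}
f\le C_\epsilon L^\epsilon\Big[\big(S_\varphi(q)/q^{11/6}\big)^{6/7}+q\Big].
\label{mainB}
\end{equation}
A vacancy-free crystal therefore has $f=O(L^{-2/3+\epsilon})$ in the first case and $f=O(L^{-1/7+\epsilon})$ in the second. The threshold $S_\varphi\sim q$ in Eq.~(\ref{mainA}) is the one to be expected, since it is Feynman's form for a superfluid liquid.

The link between small density fluctuations and insulating behavior goes back to Kohn,\cite{Kohn} and is expressed by known sum rules.\cite{SWM} To use such a sum rule here, one must exchange the limits of long wavelength and low frequency. This exchange can fail: the charged Bose gas is superfluid although its structure factor is $O(q^2)$. Most of our proof consists of controlling it.

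Section~\ref{sec:method} describes the model and the tools. We then prove the bounds, and apply them to the first and second layers.

\section{Methodology}
\label{sec:method}
We set $\hbar=m=1$. The cell is three-dimensional and periodic, with lateral sides $L$ and $L'\in[L,2L]$ and a fixed height. The ratio $N/L^2$ stays between two positive constants. We divide the cell into vertical columns $b$ with sides between 1 and 2. The Hamiltonian is
\begin{equation}
H=\sum_j\Big[\frac{p_j^2}{2}+U(\br_j)\Big]+\sum_{i<j}v(\br_i-\br_j).
\end{equation}
The atoms may all be identical, or the two layers may be treated as two bosonic species. In the latter case every one-body function may depend on the species.

We make three assumptions, with constants independent of $L$.
\begin{itemize}
\item[(i)] $U$ and $\varphi$ are real, smooth and bounded, and all their derivatives are bounded.
\item[(ii)] $v$ is even and smooth, and $|\partial^\beta v(\br)|\le C_\beta(1+|\br|)^{-6}$ for every multi-index $\beta$.
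\item[(iii)] $v$ is superstable:\cite{Ruelle} for some $a_0>0$ and every nonnegative measure $\mu$,
\[
\iint v(\br-\br')\,d\mu\,d\mu'\ge a_0\sum_b\mu(b)^2 .
\]
\end{itemize}
Condition (iii) holds when the repulsive core is high enough. To meet (i) and (ii), the Aziz and Carlos--Cole potentials\cite{Aziz} must be smoothed, and the substrate wall must be cut off at an energy that can be arbitrarily high. The potential $U$ may include corrugation, a fixed first layer, or a weak pinning field.

We write $X\lesssim Y$ for $X\le CY$, with $C$ independent of $L$, $q$ and the time $\tau$ introduced below. The ground state $\Psi$ is positive and normalized. Its energy $E$ is also the lowest energy when no permutation symmetry is imposed.

For a real one-body vector field $A$, put
\begin{align*}
J_A&=\tfrac12\sum_j\big[A(\br_j)\cdot\mathbf p_j+\mathbf p_j\cdot A(\br_j)\big],\\
D[A]&=\Big\langle\sum_j|A(\br_j)|^2\Big\rangle .
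\end{align*}
By second-order perturbation theory, the substitution $\mathbf p_j\to\mathbf p_j+kA(\br_j)$ raises $E$ by $k^2F[A]/2+o(k^2)$, where
\begin{align}
F[A]=\min_\eta\big\{D[A]&+2\langle\eta,(H-E)\eta\rangle\nonumber\\
&+4\operatorname{Re}\langle\eta,J_A\Psi\rangle\big\}.
\label{var}
\end{align}
Since $J_A\Psi$ is imaginary, we may take $\eta=i\Theta\Psi$ with $\Theta$ real. This gives the many-body form of Leggett's principle,\cite{Leggett}
\[
F[A]=\min_\Theta\Big\langle\sum_j|A(\br_j)+\nabla_j\Theta|^2\Big\rangle .
\]
Hence $F\ge0$, and $F$ is unchanged if a periodic gradient is added to $A$.

The superfluid fraction is $f=F[\ex]/N$. It is the zero-temperature limit of the winding number estimator, and is also given by center-of-mass diffusion.\cite{PC} We prove Eqs.~(\ref{mainA}) and (\ref{mainB}) in a slightly more general form. We give each species a bounded weight $\kappa$, define $f=F[\kappa\ex]/N$, and replace the 1 in Eq.~(\ref{S}) by $\kappa_j$.

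\emph{Local density.} Let $v_j=\sum_{i\ne j}v(\br_i-\br_j)$. Adding an atom in a uniform state to the ground state of the others costs a bounded energy. Thus $E$ exceeds the lowest energy of the other $N-1$ atoms by at most a constant. Without symmetrization, it follows that
\begin{equation}
H-E\ge p_j^2/2+v_j-C.
\label{remove}
\end{equation}

Fix a point in the plane, and let $d(\br)$ be the chordal distance to it on the lateral torus. Put
\[
\theta=(1+d^2/\ell_0^2)^{-1},\qquad\theta_j=\theta(\br_j),\qquad n=\sum_j\theta_j^2 .
\]
The function $\theta^{-1/2}$ is at least 1 and has Lipschitz constant $1/\ell_0$. Therefore
\[
|\nabla\theta|\le\frac{2\theta}{\ell_0},\qquad
(\theta_i-\theta_j)^2\le\frac{4\theta_i\theta_j|\br_i-\br_j|^2}{\ell_0^2}.
\]
The functions $\chi_j=\theta_j/\sqrt n$ satisfy $\sum_j\chi_j^2=1$ and $\sum_j|\nabla\chi_j|^2\le4/\ell_0^2$, where the gradient acts on all coordinates. The localization formula\cite{CFKS} $H=\sum_j(\chi_jH\chi_j-|\nabla\chi_j|^2/2)$ and Eq.~(\ref{remove}) give
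\[
H-E\ge n^{-1}\sum_j\theta_j^2v_j-C.
\]
With $v_{ij}=v(\br_i-\br_j)$, we have
\[
\sum_j\theta_j^2v_j=\sum_{i,j}\Big[\theta_i\theta_j+\tfrac12(\theta_i-\theta_j)^2\Big]v_{ij}-v(0)\,n .
\]
Let $\mu_b$ be the sum of $\theta_j$ over the atoms in column $b$. By (iii), the first term in the bracket contributes at least $a_0\sum_b\mu_b^2$. The second contributes at most $C\ell_0^{-2}\sum_b\mu_b^2$ in modulus, because $r^{-4}$ is summable in the plane. We fix $\ell_0$ so large that this is at most half the first.

Since $\theta^2$ is summable over columns, the Schwarz inequality gives $n^2\lesssim\sum_b\mu_b^2$. We conclude that $H-E\ge c_0n-C$ for some $c_0>0$.

Now take the expectation of this inequality in $e^{\lambda n}\Psi$, as in Agmon's method.\cite{CFKS} The left side is $\tfrac12\lambda^2\langle|\nabla n|^2e^{2\lambda n}\rangle$, and $|\nabla n|^2\lesssim n$. For small fixed $\lambda>0$ we obtain $\langle(c_0n/2-C)e^{2\lambda n}\rangle\le0$, and so $\langle e^{2\lambda n}\rangle\le C$. The number $n_b$ of atoms in any column thus obeys
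\begin{equation}
\operatorname{Prob}(n_b>M)\lesssim e^{-c_1M},\qquad c_1>0 .
\label{tail}
\end{equation}
In particular, for $|A|\lesssim1$, $D[A]$ is at most a constant times the number of columns that meet the support of $A$.

\emph{Momentum.} Let $d_m=\max_{|\beta|\le m}\|\partial_j^\beta\Psi\|$, and apply Eq.~(\ref{remove}) to $\Phi=\partial_j^\beta\Psi$. Since $(H-E)\Phi=-[\partial_j^\beta,U+v_j]\Psi$, this bounds $\|\mathbf p_j\Phi\|^2$ by terms with at most $|\beta|$ derivatives on each factor $\Psi$. Their coefficients are derivatives of $U+v_j$, or constants. These are always $O(N)$, which gives $d_m\le C_mN^{m/2}$.

The coefficients are $O(\ln^2L)$ outside the event $\mathcal B$ that the other atoms put more than $\ln^2L$ atoms in some column. The indicator of $\mathcal B$ commutes with $\partial_j$, so
\[
\|1_{\mathcal B}\,\partial_j^\beta\Psi\|^2\le\|1_{\mathcal B}\Psi\|\,d_{2|\beta|}.
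\]
By Eq.~(\ref{tail}), this is smaller than any power of $1/L$. Hence $d_{m+1}^2\le C_md_m^2\ln^2L$, and
\begin{equation}
d_m\le C_m(\ln L)^m.
\label{mom}
\end{equation}

\emph{Trial space.} Fix a small $\gamma>0$ and a large integer $m$, and let $L$ be large. We take as orbitals the periodized Daubechies scaling functions of order $m$,\cite{Daub} on a grid of spacing $a\sim L^{-\gamma}$. They are real, orthonormal and twice continuously differentiable, and their supports have diameter $O(ma)$. The projector $P_1$ on their span satisfies
\[
\|(1-P_1)g\|\le C_ma^m\max_{|\beta|=m}\|\partial^\beta g\| .
\]
Let $P$ project on the states in which all atoms lie in this span and no orbital holds more than $M=\lceil L^\gamma\rceil$ atoms.

We call an error \emph{negligible} if it is $O(L^{-K})$, with $K$ as large as we please once $m$ is large. We write $\simeq$ for equality up to such an error.

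Let $O=\sum_jo(\br_j)$, where $|o|\lesssim L$ and all derivatives of $o$ are bounded. For $\Phi=\Psi$ or $\Phi=O\Psi$, we claim that
\begin{equation}
P\Phi\simeq\Phi .
\label{approx}
\end{equation}
Indeed, $P$ is a product of polynomially many commuting projectors, so it suffices to consider each of them. The projector $P_1$ for one atom is controlled by Eq.~(\ref{mom}). The occupation of an orbital commutes with the number of atoms in its support and does not exceed it, so it is controlled by Eq.~(\ref{tail}).

Define $\cH=P(H-E)P\ge0$, $\tilde J_A=PJ_AP$ and $\tilde\Psi=P\Psi$. The norms of $HP$ and $J_AP$ are bounded by powers of $L$ that do not depend on $m$. Therefore
\begin{equation}
\cH\tilde\Psi\simeq0,\qquad \xi_A\equiv PJ_A\Psi\simeq\tilde J_A\tilde\Psi .
\label{xi}
\end{equation}

In second quantization, $PHP$ is a sum $\sum_Zh_Z$ of normal-ordered monomials in truncated ladder operators. We assign each orbital to the column containing its center, so that each term acts on a set $Z$ of at most four columns. There are $O(a^{-3})$ orbitals per column, and each ladder operator has norm at most $\sqrt M$. With $\Lambda=L^{8\gamma}\sim a^{-6}M^2$, assumption (ii) gives
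\begin{equation}
\sum_{Z\ni b}\|h_Z\|\lesssim\Lambda,\qquad
\sum_{\substack{Z\ni b\\ \operatorname{diam}Z>R}}\|h_Z\|\lesssim\frac{\Lambda}{R^{4}} .
\label{norms}
\end{equation}
For a potential of finite range, the second sum is zero when $R$ exceeds a constant.

We use the Lieb--Robinson bound\cite{LR,MKN} in the following form. Suppose that the dynamics is generated by terms that obey the first of Eqs.~(\ref{norms}) and have diameter at most $R$. Let $X$ act on a bounded number of columns, at distance $r$ from those on which $Y$ acts. Then
\begin{equation}
\|[X(t),Y]\|\lesssim\|X\|\,\|Y\|\,e^{C\Lambda|t|-r/R},
\label{LR}
\end{equation}
with constants independent of $R$ and of the local dimension.

\section{Results: Superfluid Fraction}
We first replace $F$ by a quadratic form that involves only times up to $\tau$, where $1\le\tau\le L$. Let
\[
G(\omega)=\int_0^\tau\!\Big(1-\frac t\tau\Big)^2\sin(\omega t)\,dt=\frac{1-W(\omega\tau)}{\omega},
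\]
with $W(u)=4\sin^2(u/2)/u^2$. Define
\[
K[A]=D[A]-2\langle\xi_A,G(\cH)\xi_A\rangle .
\]
For $\omega\ge0$ we have $G\ge0$ and $\omega G\le1$. Inserting $\eta=-G(\cH)\xi_A$ in Eq.~(\ref{var}) gives, with no error term,
\begin{equation}
0\le F[A]\le K[A]\le D[A].
\label{FKD}
\end{equation}
The associated bilinear form therefore obeys $|K[A,B]|^2\le D[A]D[B]$.

\emph{Gradient fields.} Let $A=\nabla o$, and subtract from $O$ its mean. Then
\[
J_A\Psi=i(H-E)O\Psi,\qquad D[A]=2\langle O\Psi,(H-E)O\Psi\rangle .
\]
Put $\zeta=PO\Psi$. By Eq.~(\ref{approx}), $\xi_A\simeq i\cH\zeta$ and $D[A]\simeq2\langle\zeta,\cH\zeta\rangle$. Since $\omega W(\omega\tau)\le2/\tau$,
\begin{equation}
K[\nabla o]\simeq2\langle\zeta,\cH\,W(\tau\cH)\zeta\rangle\le\frac4\tau\Var O .
\label{grad}
\end{equation}

The field of interest, $\alpha=\kappa\ex-\nabla\varphi$, is not the gradient of a periodic function. It becomes one, up to $O(q)$, when it is modulated. Indeed, if
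\[
o_1+io_2=e^{iqx}\Big(\frac{\kappa}{iq}-\varphi\Big),
\]
then $\nabla(o_1+io_2)=e^{iqx}(\alpha-iq\varphi\,\ex)$. Moreover,
\[
\Var O_1+\Var O_2=NS_\varphi(q)/q^2 .
\]

Choose a smooth partition of unity $\vartheta_b$ in the plane, with bounded derivatives and with $\vartheta_b$ supported within unit distance of column $b$. Let $x_b$ be the abscissa of the column's center. Put $\alpha_b=\vartheta_b\alpha$ and $B_1+iB_2=\sum_be^{iqx_b}\alpha_b$. Then
\begin{align}
K[\alpha]&=K[B_1]+K[B_2]+\mathcal R,\nonumber\\
\mathcal R&=\sum_{b,b'}\big[1-\cos q(x_b-x_{b'})\big]K[\alpha_b,\alpha_{b'}].
\label{R}
\end{align}
We have $|B_i-\nabla o_i|\lesssim q$, so Eq.~(\ref{FKD}) gives $K[B_i]\le2K[\nabla o_i]+Cq^2N$. Using $Nf=F[\alpha]\le K[\alpha]$ and Eq.~(\ref{grad}), we obtain
\begin{equation}
f\le\frac{8S_\varphi(q)}{q^2\tau}+Cq^2+\frac{|\mathcal R|}{N}.
\label{master}
\end{equation}
Negligible errors have been absorbed in $Cq^2$, as $q\ge2\pi/L$. It remains to estimate $\mathcal R$.

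\emph{Distant columns.} Let $B=\sum_{b'}g_{b'}\alpha_{b'}$, where $|g_{b'}|\le1$ and the sum runs over columns whose distance from $b$ lies in $[r,2r)$. Suppose that $r\ge\Lambda^3\tau$.

The supports of $\alpha_b$ and $B$ are disjoint, so only the term containing $G$ contributes to $K[\alpha_b,B]$. Let $X=\tilde J_{\alpha_b}$, whose norm is $O(\Lambda)$, and let $X(t)=e^{it\cH}Xe^{-it\cH}$. The vectors $\xi$ are imaginary and $\cH$ is real. Equation~(\ref{xi}) then gives
\[
\langle\tilde\Psi,[X(t),\tilde J_B]\tilde\Psi\rangle\simeq-2i\langle\xi_{\alpha_b},\sin(t\cH)\,\xi_B\rangle
\]
for $0\le t\le\tau$. Up to a negligible error, $|K[\alpha_b,B]|$ is thus at most the integral of the modulus of this commutator over $[0,\tau]$.

We separate short from long bonds, as in Ref.~\onlinecite{MKN}. Set $R=r/(\Lambda^2\tau)$. Let $X_R(t)$ be the evolution of $X$ under those $h_Z$ that have diameter at most $R$ and lie within distance $r/2$ of $b$. This operator commutes with $\tilde J_B$. By Duhamel's formula,
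\[
\|X(t)-X_R(t)\|\le\int_0^t\sum_{Z\ \mathrm{omitted}}\|[h_Z,X_R(s)]\|\,ds .
\]
Only omitted terms that meet the disk of radius $r/2$ contribute, and they are of two kinds. Those of diameter at most $R$ straddle its boundary, and are at least $r/4$ away from $X$. By Eq.~(\ref{LR}) they carry a factor $e^{C\Lambda\tau-\Lambda^2\tau/4}$, and are negligible. The others have total norm $O(\Lambda r^2R^{-4})$, by Eq.~(\ref{norms}). Hence $\|X(t)-X_R(t)\|\lesssim\Lambda^{10}\tau^5r^{-2}$, and, up to a negligible error,
\begin{equation}
|K[\alpha_b,B]|\lesssim\Lambda^{10}\tau^6r^{-2}\,\|\xi_B\| .
\label{far}
\end{equation}
For a potential of finite range there are no terms of the second kind, and $K[\alpha_b,B]\simeq0$.

\emph{Finite range.} We claim that
\begin{equation}
|\mathcal R|\lesssim q^2\ell^2N,\qquad \ell=\Lambda^3\tau .
\label{RA}
\end{equation}
If $\ell>L/10$, this follows from $|\mathcal R|\lesssim N$, a consequence of Eqs.~(\ref{FKD}) and (\ref{R}).

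Otherwise, group the columns into blocks of side between $\ell$ and $3\ell$. Pairs of columns in nonadjacent blocks contribute negligibly. For two equal or adjacent blocks, measure the phases $\phi=qx_b$ and $\phi'=qx_{b'}$ from a common nearby origin, so that both are $O(q\ell)$. Then write
\begin{align*}
1-\cos(\phi-\phi')={}&(1-\cos\phi)+\cos\phi\,(1-\cos\phi')\\
&-\sin\phi\sin\phi' .
\end{align*}
Each term is a function of $b$ times a function of $b'$, and the product of their maxima is $O(q^2\ell^2)$. The inequality $|K[A,B]|^2\le D[A]D[B]$ bounds the contribution of the two blocks by $Cq^2\ell^4$. There are $O(N/\ell^2)$ such pairs of blocks, which proves Eq.~(\ref{RA}).

Equation~(\ref{master}) now reads
\[
f\lesssim\frac{S_\varphi}{q^2\tau}+\Lambda^6q^2\tau^2 .
\]
We may assume $S_\varphi\le q$, since $f\lesssim1$ in any case. The choice $\tau=\max\{1,(S_\varphi/q^4)^{1/3}\}$ is then allowed. With $\gamma=\epsilon/48$, it gives Eq.~(\ref{mainA}).

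\emph{Van der Waals tail.} Here we need a bound on $\|\xi_B\|$. Taking $\eta=-\xi_B$ in Eq.~(\ref{var}) and using $F\ge0$ gives
\[
\|\xi_B\|^2\le\tfrac14D[B]+\tfrac12\langle\xi_B,\cH\xi_B\rangle .
\]
By Eq.~(\ref{xi}),
\[
\langle\xi_B,\cH\xi_B\rangle\simeq\tfrac12\langle\tilde\Psi,[\tilde J_B,[\cH,\tilde J_B]]\tilde\Psi\rangle .
\]
The operator $\tilde J_B$ is a sum of $O(r^2)$ local terms of norm $O(\Lambda)$, and each $h_Z$ acts on at most four columns. The double commutator therefore has norm $O(\Lambda^3r^2)$, and $\|\xi_B\|\lesssim\Lambda^{3/2}r$. Equation~(\ref{far}) becomes
\[
|K[\alpha_b,B]|\lesssim\Lambda^{12}\tau^6/r .
\]
The same bound holds for $1\le r<\Lambda^3\tau$, because Eq.~(\ref{FKD}) gives $|K[\alpha_b,B]|\lesssim r$.

At distance $r$, the coefficient in Eq.~(\ref{R}) is $O(\min\{q^2r^2,1\})$. Summing over $r=1,2,4,\dots$ and over $b$, we find $|\mathcal R|\lesssim\Lambda^{12}q\tau^6N$. Thus
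\[
f\lesssim\frac{S_\varphi}{q^2\tau}+\Lambda^{12}q\tau^6 .
\]
We may assume $S_\varphi\le q^{11/6}$ and take $\tau=\max\{1,(S_\varphi/q^3)^{1/7}\}$. With $\gamma=\epsilon/96$, this gives Eq.~(\ref{mainB}) and completes the proof.

\section{Results: First Layer}
\label{sec:first}
From now on $q=2\pi/L$. For the registered 1/3 and 7/16 solids of Ref.~\onlinecite{Corboz} we may take $\varphi=0$. Suppose that the excitations created by the density at wave number $q$ have energies of at least $\Delta>0$. The $f$-sum rule then gives $S_0(q)\le q^2/2\Delta$, and Eq.~(\ref{mainB}) gives $f=O(L^{-1/7+\epsilon})$. A superfluid fraction that stays finite as $L\to\infty$, however small,\cite{GCB} is incompatible with such a gap.

The incommensurate solid has no gap. On a flat substrate it also has $f=1$ exactly in any finite cell, because it can slide as a whole. As in Ref.~\onlinecite{PS}, its superfluid response is defined with a weak pinning potential included in $U$. Our constants do not depend on the strength of this potential, which may tend to zero as $L\to\infty$.

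Phonons make the ordinary structure factor linear in $q$, so the choice $\varphi=0$ gives no information. We now show, for the Gaussian distribution of a harmonic crystal, that a suitable $\varphi$ removes them.

Let the atoms have lateral positions $\mathbf R+\mathbf u_{\mathbf R}$, with $\mathbf R$ on a Bravais lattice. Let $\mathbf u$ be a centered, stationary Gaussian field with a nondegenerate on-site covariance. Assume that its covariance satisfies
\[
|\Gamma(\mathbf R)|\lesssim(1+|\mathbf R|)^{-1},
\]
the decay produced by zero-point phonons in two dimensions. Take two independent reciprocal lattice vectors $\mathbf G_1,\mathbf G_2$, and set
\[
\varphi(\br)=\sum_{i=1,2}\beta_i\sin(\mathbf G_i\cdot\br).
\]
We fix the $\beta_i$ by requiring $\langle\nabla\varphi\rangle=\ex$, that is,
\[
\sum_i\beta_i\mathbf G_i\,e^{-\langle(\mathbf G_i\cdot\mathbf u)^2\rangle/2}=\ex .
\]
The sum in Eq.~(\ref{S}) is then
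\[
\sum_{\mathbf R}e^{iqR_x}\big[1+iq\,g(\mathbf u_{\mathbf R})+q^2g_q(\mathbf u_{\mathbf R})\big],
\]
where $g(\mathbf u)=u_x-\varphi(\mathbf u)$ and $|g_q|\lesssim1+|\mathbf u|^2$.

The function $g$ is odd and $\langle\nabla g\rangle=0$, so its Hermite expansion starts at third order or higher. For a function whose expansion starts at order $k$, the covariance between two sites is $O(|\Gamma|^k)$.\cite{Arcones} Hence
\[
S_\varphi\lesssim q^2\sum_{\mathbf R}|\Gamma(\mathbf R)|^3+q^4\sum_{\mathbf R}|\Gamma(\mathbf R)|\lesssim q^2+q^4L=O(q^2).
\]
Gapless phonons are thus compatible with our definition of a vacancy-free crystal. This calculation illustrates the definition; the bounds themselves involve no harmonic approximation.

Conversely, suppose that $f$ stays finite and that the potential has finite range. Equation~(\ref{mainA}) gives $S_\varphi\gtrsim q^{1+\epsilon}$ for every $\varphi$ and every $\epsilon>0$. The $f$-sum for the operator in Eq.~(\ref{S}) is $O(q^2)$ per atom, so this operator must create excitations of energy $O(q^{1-\epsilon})$. A supersolid therefore has soft density fluctuations that no choice of $\varphi$ can attribute to lattice displacements.

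\section{Results: Second Layer}
With a fixed first layer, the 7/12 solid is a registered phase in an external potential, and the argument for the registered monolayer applies unchanged. With a mobile, weakly pinned first layer, we may choose $\varphi$ separately in each layer, through its dependence on height or on species. Equations~(\ref{mainA}) and (\ref{mainB}) then exclude superfluidity of a vacancy-free bilayer, whether or not the two lattices are commensurate.

For a commensurate bilayer, pinning can be dispensed with altogether. Consider a flat substrate, as used for the second layer in Ref.~\onlinecite{Corboz}. Treat the layers as species of $N_1$ and $N_2$ atoms, and let $\nu=N_2/N_1$. The quantity usually computed is the response of the second layer alone,
\[
f_2=F[(0,1)\ex]/N_2 ,
\]
where the pair lists the weights $\kappa$ of the two layers. We also define the relative response $f_{\rm rel}=F[(-\nu,1)\ex]/N$.

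The ground state has zero lateral momentum, so $J_{\ex}\Psi=0$. The bilinear form of $F$ therefore satisfies $F[\kappa\ex,\ex]=\sum_j\kappa_j$, which vanishes for $\kappa=(-\nu,1)$. Since
\[
(0,1)=\frac{N_2}{N}(1,1)+\frac{N_1}{N}(-\nu,1),
\]
we obtain the exact relation
\begin{equation}
f_2=\frac{N_2}{N}+\frac{N_1^2}{NN_2}\,f_{\rm rel}.
\label{slide}
\end{equation}
Its first term is the contribution of rigid sliding.

Our bounds apply to $f_{\rm rel}$ with $\varphi=0$ and
\[
S_{\rm rel}(q)=N^{-1}\Var\big[\rho_2(q)-\nu\rho_1(q)\big],
\]
where $\rho_1(q)$ and $\rho_2(q)$ are the Fourier components of the layer densities. A common displacement of both layers cancels in this combination at leading order. We call the layers \emph{locked} if $S_{\rm rel}=O(q^2)$. For locked layers, Eqs.~(\ref{mainB}) and (\ref{slide}) give
\begin{equation}
f_2=\frac{\nu}{1+\nu}+O(L^{-1/7+\epsilon}).
\end{equation}
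The limit is 7/19 for the 7/12 structure and 4/11 for the 4/7 structure. A nonzero $f_2$ at zero temperature is therefore not by itself evidence of a supersolid; the relevant quantity is $f_{\rm rel}$.

The value $7/19\approx0.37$ lies within the range $0.3\pm0.1$ reported by Gordillo and Boronat.\cite{GB} We do not claim that sliding explains their result. Their substrate is corrugated, their guiding function localizes the first layer, and they find no signal for the incommensurate solid. Equation~(\ref{mainB}) holds with corrugation as well, however. If their signal persists in the thermodynamic limit, then $S_\varphi\gtrsim q^{11/6+\epsilon}$ for every $\varphi$, and the 7/12 solid cannot be vacancy-free.

\section{Conclusions}
We have proved that a vacancy-free crystalline film has no superfluid response in its ground state in the thermodynamic limit. The result holds in continuous space, with the zero-point motion of every atom included, with gapless phonons and with van der Waals interactions. For such crystals it extends the numerical finding of Ref.~\onlinecite{Corboz} to zero temperature and arbitrarily large size. It also puts the argument of Ref.~\onlinecite{PS} in the form of an inequality. Because it holds for all potentials obeying (i)--(iii), no revision of the helium--graphite interaction within this class can alter it.

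The result has definite limits. It does not determine which second-layer phase is stable, and we have not established that the helium ground state is vacancy-free at any particular coverage. The constants are not evaluated, so the bounds constrain the dependence on size and not the value for a given cell. The potentials are assumed smooth and bounded, and the temperature is taken to zero before the size is taken to infinity. A hexatic superfluid, such as that proposed in Ref.~\onlinecite{Usami}, is not excluded.

The remaining hypothesis is a structural one. For $\varphi$ built from a few reciprocal lattice vectors $\mathbf G$, $S_\varphi$ is a quadratic polynomial in the coefficients of $\varphi$. It is determined by equal-time density correlations at $q\ex$ and $q\ex\pm\mathbf G$. It can therefore be computed and minimized from ground-state configurations, without sampling winding numbers.

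\end{document}
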